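# COUNTING COMMON STOCHASTIC TRENDS IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ observations of a $p$-dimensional series made up of a stationary component and $a$ common trends, which may have different integer or fractional orders. We find, up to constant factors, the threshold for determining $a$, and hence the cointegrating rank $p-a$. For unit-root trends whose loadings have smallest singular value $s$, exactly $\min\{n,(s^4n^4/p)^{1/3}\}$ trends can be counted, in order of magnitude. For fixed $s$, every rank can therefore be determined when $p$ is a small multiple of $n$, and a bounded number of trends can be counted if and only if $p=o(n^4)$. The estimator uses the singular values of the product of the real and imaginary parts of a few tapered Fourier transforms. It assumes no sparsity, no independence between the components, and no smoothness of the spectral density. Its error exponent has the optimal order, and it succeeds in a range where the cointegrating space cannot be consistently estimated.

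## 1. Introduction

Determining the cointegrating rank is the first step in the analysis of a cointegrated system. For fixed dimension the problem is well understood; see Johansen [13] and Bierens [4]. When the dimension $p$ grows with the sample size $n$, the available results are of three kinds.

Zhang, Robinson and Yao [21] allow a general rank and nonparametric dynamics. Their estimator is consistent when $p$ grows more slowly than $n^{1/2}$, under a further condition that becomes stronger with the number of trends. For fractional orders they keep $p$ fixed. Related eigenanalyses are given by Chan and Zhang [9] and Gao and Tsay [11]. Onatski and Wang [17] and Bykhovskaya and Gorin [5, 6] let $p$ be proportional to $n$, but study tests in vector autoregressions whose cointegrating rank is zero or negligible relative to $p$. Bai [2] and Barigozzi and Trapani [3] allow large $p$, with a fixed number of pervasive trends. Abry, Boniece, Didier and Wendt [1] likewise treat a fixed number of fractional components in high-dimensional noise. These works leave open how large $p$ and the number of trends can be, and how weak the trends can be, before counting them becomes impossible.

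Our starting point is an idea of Chen and Hurvich [10], who estimated fractional cointegrating subspaces in fixed dimension. They used a bounded number $m$ of tapered Fourier transforms. The resulting averaged periodogram does not estimate any spectral matrix consistently. It is, however, a nondegenerate random matrix scaled on both sides by a diagonal matrix of powers of $n$, and this suffices to separate its eigenvalues. We apply the same factorization to the trend component alone, with $m$ a constant multiple of the number of trends. This bounds the weakest trend from below, however strong the others are.

The goal of this paper is to obtain the exact threshold in this way, which requires one further step. If $\mathbf U$ and $\mathbf V$ are the $p\times m$ real and imaginary parts of the transforms, the averaged periodogram is $\mathbf{UU}'+\mathbf{VV}'$. A stationary component produces eigenvalues of order $p+m$ in this matrix. We use $\mathbf U'\mathbf V$ instead. Its stationary part has mean exactly zero, whatever the spectral density, and has norm of order only $m+\sqrt{pm}$.

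Sections 2 and 3 give the model and assumptions, and Section 4 describes the singular values of $\mathbf U'\mathbf V$. In Section 5 we define the estimator and bound its error probability (Theorem 1). In Section 6 we prove a matching bound for all estimators (Theorem 2). For $a$ trends of order at least $\delta>1/4$, the deciding quantity is
$$
s^2\,(n/a)^{2\delta}\,(a/p)^{1/2}.
$$
We also show that counting the trends is strictly easier than estimating their loading space (Theorem 3). Proofs are in Sections 7 and 8.

Several other ingredients have precedents. Inference from a few low-frequency averages is used in [4] and by Müller and Watson [15]. Noise is removed by lagged products in Lam and Yao [14], and by discarding the diagonal of a Gram matrix in Zhang, Cai and Wu [20]. Our mean-zero property rests on the classical fact that symmetric Toeplitz matrices commute with time reversal [8]. The lower bounds use the second-moment method for a hidden direction, as in [7, 16].

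## 2. A common-trends model

Let $k\ge1$ be a fixed integer and let $\nabla$ be the difference operator. We observe
$$
y_t=\mu_t+\boldsymbol\Lambda x_t+u_t,\qquad t=1-k,\dots,n. \tag{1}
$$
Here $\mu_t$ is an unknown polynomial of degree less than $k$, $\boldsymbol\Lambda$ is a $p\times a$ matrix of rank $a\in\{0,\dots,p\}$, and $\{u_t\}$ is stationary. The trends satisfy
$$
\nabla^kx_{it}=\nabla^{k-d_i}\xi_{it},\qquad \delta\le d_i\le k,\quad i=1,\dots,a, \tag{2}
$$
where $\{\xi_t\}$ is stationary and $0<\delta\le k$. Thus the $i$th trend has memory parameter $d_i$. The $d_i$ are unknown and may all differ. The starting values of $x_t$ are unrestricted. The cointegrating space is the orthogonal complement of the column space $\mathcal M(\boldsymbol\Lambda)$, and its dimension is $p-a$.

**Remark 1.** By the Granger representation [13], an $I(1)$ vector error-correction model has this form, with $d_i=1$ and $\{\xi_t\}$ white noise. In that case $\{\xi_t\}$ and $\{u_t\}$ are dependent, which we allow.

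## 3. Assumptions

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\sigma_j(\cdot)$ for the $j$th largest singular value. Fix $K\ge2$.

**Assumption 1.** The processes $\{u_t\}$ and $\{\xi_t\}$ are two-sided moving averages of a common sequence $\{\varepsilon_t\}$ of any finite dimension. The variables $\varepsilon_{it}$ are independent, with mean zero, variance one and sub-Gaussian norm at most $K$.

**Assumption 2.** The transfer functions of these moving averages satisfy, for almost every $\omega$,
$$
\|\mathbf G_u(\omega)\|\le1,\qquad \mathbf I\le \mathbf G_\xi(\omega)\mathbf G_\xi^*(\omega)\le K\mathbf I .
$$

**Assumption 3.** If $a\geq 1$, then $\sigma_a(\boldsymbol\Lambda)\ge s>0$.

The bound on $\mathbf G_u$ fixes the units, so $s$ is a signal-to-noise ratio. Pervasive trends correspond to $s\asymp\sqrt p$, and a well-conditioned cointegrated system to $s\asymp1$. No upper bound is placed on $\boldsymbol\Lambda$.

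Let $\mathcal C(a)$ be the class of models (1)–(2) with exactly $a$ trends that satisfy Assumptions 1–3. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $k$, $K$ and $\delta$. Their values may change from line to line.

For real $x\in(0,n]$, define
$$
\lambda(x)=s^2(n/x)^{2\delta},\qquad \rho(x)=\frac{\lambda(x)}{1+\sqrt{p/x}},\qquad R(x)=\max_{x\le m\le n}\rho(m).
$$
If $\delta>1/4$, then $\rho$ is decreasing and $R=\rho$. For every $\delta$,
$$
\rho(x)\le B^{2k+1}\rho(x')\quad\text{whenever } B^{-1}\le x/x'\le B. \tag{3}
$$

## 4. The cosine–sine matrix and its singular values

Let $z_t=\nabla^ky_t$, $t=1,\dots,n$, and let $h_t=\sin^{2k}(\pi t/n)$. This taper is a power of the modulus of the one in [12]. For an integer $1\le m\le n/(15k)$, put
$$
j_l=(2k+1)(m+l),\qquad 
J_l=\Big(\frac nm\Big)^k\Big(\frac{2}{\sum_{t=1}^n h_t^2}\Big)^{1/2}\sum_{t=1}^nh_tz_t\,e^{2\pi ij_lt/n},
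$$
for $l=1,\dots,m$. Define the $p\times m$ matrices
$$
\mathbf U_m=\operatorname{Re}(J_1,\dots,J_m),\qquad \mathbf V_m=\operatorname{Im}(J_1,\dots,J_m).
$$
A superscript $x$ or $u$ indicates the same transform of $\nabla^kx_t$ or $\nabla^ku_t$. Thus $\mathbf U_m=\boldsymbol\Lambda\mathbf U_m^x+\mathbf U_m^u$, and similarly for $\mathbf V_m$.

Let $\eta=m/n$. For a unit vector $\theta\in\mathbb R^m$, write
$$
\mathbf U_m\theta=\eta^{-k}\sum_t g_\theta(t)z_t,\qquad \mathbf V_m\theta=\eta^{-k}\sum_t\tilde g_\theta(t)z_t,
$$
where the weights vanish outside $\{1,\dots,n-1\}$. For all integers $t$,
$$
g_\theta(n-t)=g_\theta(t),\qquad \tilde g_\theta(n-t)=-\tilde g_\theta(t). \tag{4}
$$
For a sequence $g$, let $\hat g(\omega)=\sum_tg(t)e^{i\omega t}$.

**Lemma 1.** *Let $g$ be $g_\theta$ or $\tilde g_\theta$, and let*
$$
M(\gamma)=\frac1{2\pi}\int_{-\pi}^\pi|\hat g(\omega)|^2|1-e^{i\omega}|^{2\gamma}\,d\omega .
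$$
*Then $c\eta^{2\gamma}\le M(\gamma)\le C\eta^{2\gamma}$ for $0\le\gamma\le k$.*

Let $\boldsymbol\Pi$ be the orthogonal projector onto $\mathcal M(\boldsymbol\Lambda)$. Then
$$
\mathbf U_m'\mathbf V_m=\mathbf U_m'\boldsymbol\Pi\mathbf V_m+\mathbf N_m,\qquad 
\mathbf N_m=(\mathbf U_m^u)'(\mathbf I-\boldsymbol\Pi)\mathbf V_m^u. \tag{5}
$$
The first term has rank at most $a$, and the second does not involve the trends.

**Lemma 2.** *There is a constant $\tau_0=\tau_0(k,K)\ge1$ such that each of the following holds with probability at least $1-e^{-2m}$:*

(i) $\|\mathbf N_m\|\le\tau_0(m+\sqrt{pm})$;

(ii) $\max(\|\boldsymbol\Pi\mathbf U^u_m\|,\|\boldsymbol\Pi\mathbf V^u_m\|)\le C\sqrt{a+m}$.

The next lemma is the counterpart, for a growing number of trends, of the nondegeneracy statement in Lemma 1 of [10].

**Lemma 3.** *Let $a\ge1$, $v\ge1$ and $\mathbf D=\operatorname{diag}\{(n/m)^{d_i}\}$. There is a constant $C_1\ge2$ such that, if $m\ge C_1(a+v)$, then with probability at least $1-e^{-v}/4$,*
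$$
\min\{\sigma_a(\mathbf D^{-1}\mathbf U_m^x),\ \sigma_a(\mathbf D^{-1}\mathbf V_m^x)\}\ge c\sqrt m .
$$

## 5. Estimation of the number of trends

Choose $v\ge1$ and $\tau\ge\tau_0$. Let $\mathcal N$ be the set of powers of two in $[v,\,n/(15k)]$, and define
$$
\hat a=\max_{m\in\mathcal N}\ \#\big\{j:\ \sigma_j(\mathbf U_m'\mathbf V_m)>\tau(m+\sqrt{pm})\big\},
$$
with $\hat a=0$ if $\mathcal N$ is empty. The estimator does not use $s$, $\delta$ or the $d_i$.

**Theorem 1.** *For every model in $\mathcal C(a)$, we have $P(\hat a>a)\le e^{-v}/2$. If, in addition,*
$$
a+v\le cn\qquad\text{and}\qquad R(a+v)\ge C\tau,
$$
*then $P(\hat a\ne a)\le e^{-v}$.*

The first assertion makes $\hat a$ a lower confidence bound for $a$, however weak the trends are.

**Remark 2.** The threshold presupposes a bound on the spectrum of $\{u_t\}$. If that bound or $K$ is unknown but fixed, one may take $\tau=\tau_n\to\infty$ arbitrarily slowly. The price is the factor $\tau_n$ in the condition on $R$.

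## 6. Lower bounds

Let $e(a)$ be the minimax probability of an incorrect count over $\mathcal C(a)\cup\mathcal C(a+1)$. The competing estimators may use the levels $y_t$ and may know $s$, $\delta$, $k$ and $K$.

**Theorem 2.** *Let $0\le a<p$.*

(i) *If $a\ge40n$, then $e(a)\ge2/5$.*

(ii) *Suppose that $\delta\ne1/4$, $v\ge0$, $0<a+v\le n$ and $R(a+v)\le c$. Then $e(a)\ge\frac25e^{-Cv}$. If also $v\le a$, then $e(a)\ge2/5$.*

Theorems 1 and 2 involve the same quantity $R(a+v)$. They therefore give the order of the best error exponent, up to exponents of order $n$, as well as the threshold.

**Corollary 1.** *Fix $\delta>1/4$. Let $p$ and $s$ depend on $n$, let $1\le a_n\le p$ with $a_n=o(n)$, and put*
$$
R_n=s^2(n/a_n)^{2\delta}(a_n/p)^{1/2}.
$$
*Consider estimation of $a$, uniformly over $\mathcal C(0)\cup\dots\cup\mathcal C(a_n)$.*

(i) *If $a_n$ is bounded, a consistent estimator exists if and only if $R_n\to\infty$.*

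(ii) *If $a_n\to\infty$, a consistent estimator exists when $\liminf R_n>C$, and none exists when $\liminf R_n<c$.*

For unit roots, $R_n=s^2n^2/(a_n^{3/2}p^{1/2})$. For $\delta<1/4$ the maximum defining $R$ moves to $m\asymp\min(p,n)$. In that case $R(a)$ has order $s^2(n/p)^{2\delta}$ if $p\le n$, and order $s^2(n/p)^{1/2}$ if $p>n$.

**Corollary 2.** *Fix $s>0$ and $\delta>0$. There is a $c_0>0$ such that, if $p\le c_0n$, the estimator with $\tau=\tau_0$ and $v=c_0n$ satisfies $P(\hat a\ne a)\le e^{-c_0n}$ on every class $\mathcal C(a)$, $0\le a\le p$. If $p>40n$, no estimator has error probability below $2/5$ on all these classes.*

The procedures of [10] and [21] estimate cointegrating vectors first and then examine the resulting series. The next theorem shows that the count can be correct when those vectors cannot be estimated. Here $\Theta$ denotes the matrix of canonical angles.

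**Theorem 3.** *Let $\delta>1/2$, $1\le a\le\min(n,cp)$ and $a\lambda(a)\le cp$. For every estimator $\hat{\mathcal F}$ taking values among the $(a+1)$-dimensional subspaces,*
$$
\sup_{\mathcal C(a+1)}P\big(\|\sin\Theta\{\hat{\mathcal F},\mathcal M(\boldsymbol\Lambda)\}\|>2^{-1/2}\big)\ge\tfrac12 .
$$

For example, take $s=1$, a bounded number of unit-root trends, and $n^2\ll p\ll n^4$. The cointegrating rank is then found exactly with probability tending to one, although no estimator of the cointegrating space is uniformly consistent.

**Remark 3.** We do not determine the sharp constants, and Theorem 2(ii) omits $\delta=1/4$. The sub-Gaussian condition is stronger than the moment conditions of [21].

## 7. Proofs

We use two standard tools. The first is the Hanson–Wright inequality [18]. If $\varepsilon$ is the vector of all the $\varepsilon_{it}$ and $\mathbf B$ has finite rank, then for $\ell>0$,
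$$
P\big\{|\varepsilon'\mathbf B\varepsilon-\operatorname{tr}\mathbf B|>C(\|\mathbf B\|_F\sqrt\ell+\|\mathbf B\|\ell)\big\}\le2e^{-\ell}. \tag{6}
$$
The version for an infinite sequence follows from the finite one by truncation.

The second is that the unit sphere of $\mathbb R^j$ has a $1/4$-net with at most $9^j$ points. The norm of a $j\times j$ matrix $\mathbf B$ is at most twice the maximum of $|\theta'\mathbf B\phi|$ over pairs of net points. If $\mathbf B$ is symmetric, one may take $\phi=\theta$ ([19], Chapter 4).

### 7.1. Proofs for Section 4

**Proof of Lemma 1.** Write $h_t=\sum_{|r|\le k}c_re^{2\pi irt/n}$, where $c_r=c_{-r}$ is real and depends only on $k$ and $r$. Then $\sum_{t=1}^n h_t^2=n\sum_r c_r^2$, and
$$
h_t\cos(2\pi jt/n)=\sum_{|r|\le k}c_r\cos\{2\pi(j+r)t/n\}.
$$
The same identity holds for sines. The index sets $\{j_l+r:|r|\le k\}$ are disjoint and lie in $[m,7km]$, with $7km<n/2$.

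Hence, on $\{0,\dots,n\}$, $g$ agrees with an $n$-periodic combination $g^\circ$ of orthogonal sinusoids with indices in $[m,7km]$, and $M(0)=\sum_{t=1}^n g(t)^2=1$. Differencing multiplies the norm of a sinusoid of index $j$ by $2\sin(\pi j/n)$ and preserves orthogonality between different indices. Since $g(0)=g(n)=0$,
$$
M(1)=\sum_{t=1}^n\{\nabla g^\circ(t)\}^2\ge4\sin^2(\pi\eta)\ge16\eta^2 .
$$

Next, $M(2k)=\sum_t\{\nabla^{2k}g(t)\}^2$. For $2k\le t\le n$ we may replace $g$ by $g^\circ$, so these terms contribute at most $(14\pi k\eta)^{4k}$. There are at most $4k$ other nonzero terms. They involve only values of $g$ within distance $2k$ of $0$ or $n$, where
$$
|g(t)|\le Ch_t\sqrt{m/n}\le Cn^{-2k}\le C\eta^{2k}.
$$
Thus $M(2k)\le C\eta^{4k}$.

By Hölder's inequality, $M$ is log-convex. This gives $M(\gamma)\le M(2k)^{\gamma/(2k)}\le C\eta^{2\gamma}$ for $\gamma\le2k$. It also gives $M(\gamma)\ge M(1)^\gamma$ for $\gamma\ge1$, and $M(\gamma)\ge M(1)^{2-\gamma}M(2)^{\gamma-1}$ for $\gamma<1$. The lower bound follows. $\square$

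**Proof of Lemma 2.** Let $\mathbf P$ be an orthogonal projector of rank $r$. For unit vectors $\theta,\phi$, write $\mathbf P\mathbf U_m^u\theta=\mathbf L_\theta\varepsilon$ and $\mathbf P\mathbf V_m^u\phi=\tilde{\mathbf L}_\phi\varepsilon$. These operators have rank at most $r$. By Assumption 2 and Lemma 1,
$$
\|\mathbf L_\theta\|^2=\|\operatorname{cov}(\mathbf P\mathbf U_m^u\theta)\|\le\eta^{-2k}M(k)\le C,
$$
and the same bound holds for $\tilde{\mathbf L}_\phi$.

(i) Take $\mathbf P=\mathbf I-\boldsymbol\Pi$. Since $\mathbf P$ is symmetric, the function $\gamma(j)=\mathbb E\{(\nabla^ku_{t+j})'\mathbf P\nabla^ku_t\}$ is even. We have
$$
\mathbb E(\theta'\mathbf N_m\phi)=\eta^{-2k}\sum_{t,t'}g_\theta(t)\tilde g_\phi(t')\gamma(t-t').
$$
By (4), the substitution $(t,t')\mapsto(n-t,n-t')$ changes the sign of this sum. It is therefore zero.

Now $\theta'\mathbf N_m\phi=\varepsilon'\mathbf L_\theta'\tilde{\mathbf L}_\phi\varepsilon$, and this matrix has operator norm at most $C$ and Frobenius norm at most $C\sqrt p$. Apply (6) with $\ell=8m$ to all pairs of net points. The failure probability is at most $2\cdot81^me^{-8m}\le e^{-2m}$.

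(ii) Take $\mathbf P=\boldsymbol\Pi$. The form $\|\mathbf L_\theta\varepsilon\|^2$ has mean at most $Ca$. Apply (6) with $\ell=8m$ on a net, for both $\mathbf U_m^u$ and $\mathbf V_m^u$. The resulting bound on the squared norms is $C(a+\sqrt{am}+m)$, and the failure probability is at most $4\cdot9^me^{-8m}\le e^{-2m}$. $\square$

**Proof of Lemma 3.** Let $\mathbf X=\mathbf D^{-1}\mathbf U_m^x$, and let $b\in\mathbb R^a$ and $\theta\in\mathbb R^m$ be unit vectors. By (2),
$$
\operatorname{var}(b'\mathbf X\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}|\hat g_\theta(\omega)|^2\,\big\|b'\operatorname{diag}\{\eta^{d_i-k}(1-e^{-i\omega})^{k-d_i}\}\mathbf G_\xi(\omega)\big\|^2d\omega .
$$
By Assumption 2, this lies between $1$ and $K$ times $\sum_ib_i^2\eta^{-2(k-d_i)}M(k-d_i)$. By Lemma 1, it therefore lies in $[c,C]$.

So, for each $b$, the $m$-vector $\mathbf X'b$ is linear in $\varepsilon$ and its covariance matrix has eigenvalues in $[c,C]$. In particular, $\mathbb E\mathbf{XX}'\ge cm\mathbf I$. Apply (6) to $\|\mathbf X'b\|^2$ on a net in $\mathbb R^a$, with $\ell=3a+v+3$. With probability at least $1-e^{-v}/8$,
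$$
\|\mathbf{XX}'-\mathbb E\mathbf{XX}'\|\le C(\sqrt{m\ell}+\ell)\le cm/2,
$$
provided that $C_1$ is large enough. The argument for $\mathbf V^x_m$ is identical. $\square$

### 7.2. Proof for Section 5

**Proof of Theorem 1.** Let $\mathcal A$ be the event that Lemma 2(i) holds for every $m\in\mathcal N$. Then
$$
P(\mathcal A^c)\le\sum_{j\ge v}e^{-2j}\le e^{-v}/2 .
$$
By (5), $\sigma_{a+1}(\mathbf U_m'\mathbf V_m)\le\|\mathbf N_m\|$, so $\hat a\le a$ on $\mathcal A$. This proves the first assertion, and also the second when $a=0$.

Let $a\ge1$, and let $m_0\in[a+v,n]$ attain the maximum defining $R(a+v)$. If $(a+v)/n$ is small enough, the interval $[C_1(a+v),\,n/(15k)]$ contains a power of two $m$ within a constant factor of $m_0$. By (3), $\rho(m)\ge cR(a+v)$.

Outside a further event of probability $e^{-v}/2$, Lemmas 2(ii) and 3 hold for this $m$. Write $\boldsymbol\Pi=\mathbf{OO}'$, where $\mathbf O$ has $a$ orthonormal columns. Then
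$$
\sigma_a(\mathbf O'\mathbf U_m)\ge\sigma_a(\boldsymbol\Lambda)\,\sigma_a(\mathbf D)\,\sigma_a(\mathbf D^{-1}\mathbf U_m^x)-\|\boldsymbol\Pi\mathbf U_m^u\|
\ge\sqrt m\,\{c\sqrt{\lambda(m)}-C\}.
$$
Since $\lambda(m)\ge\rho(m)$ is large, the right side is at least $c\sqrt{m\lambda(m)}$. The same holds for $\mathbf O'\mathbf V_m$. Both matrices have $a$ rows, so
$$
\sigma_a(\mathbf U_m'\boldsymbol\Pi\mathbf V_m)\ge\sigma_a(\mathbf O'\mathbf U_m)\,\sigma_a(\mathbf O'\mathbf V_m)\ge cm\lambda(m)=c\rho(m)(m+\sqrt{pm}).
$$
On $\mathcal A$, (5) now gives
$$
\sigma_a(\mathbf U_m'\mathbf V_m)\ge\{c\rho(m)-\tau_0\}(m+\sqrt{pm}).
$$
This exceeds the threshold when $R(a+v)\ge C\tau$, and hence $\hat a=a$. $\square$

### 7.3. Proofs for Section 6

*Reduction to differences.* The data are equivalent to the pair consisting of $(y_{1-k},\dots,y_0)$ and $\mathbf Z=(z_1,\dots,z_n)$. Give $(\mu_{1-k},\dots,\mu_0)$, which is unrestricted, an independent $N(0,B\mathbf I)$ prior. Let $B\to\infty$. By dominated convergence, the first member of the pair approaches, in total variation, a vector with this prior law that is independent of everything else. It therefore suffices to prove the bounds for randomized estimators based on $\mathbf Z$.

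*A Gaussian submodel.* Let
$$
f(\omega)=s^2|1-e^{i\omega}|^{-2\delta},\qquad \varphi=\max(f,1).
$$
For $0<x\le n$,
$$
\pi^{-2\delta}\lambda(x)\le f(\pi x/n)\le\lambda(x). \tag{7}
$$
For an even function $\psi$, let $\mathbf T(\psi)$ be the $n\times n$ Toeplitz matrix with entries
$$
\frac1{2\pi}\int_{-\pi}^\pi\psi(\omega)|1-e^{i\omega}|^{2k}e^{i(t-t')\omega}\,d\omega .
$$

Given a subspace with projector $\mathbf{OO}'$, take $\boldsymbol\Lambda=s\mathbf O$, $d_i=\delta$, and $\{\xi_t\}$ standard Gaussian white noise. Let $\{u_t\}$ be Gaussian and independent of $\{\xi_t\}$, with transfer function $(1-f)_+^{1/2}\mathbf{OO}'+\mathbf I-\mathbf{OO}'$. Assumptions 1–3 hold. In an orthonormal basis adapted to the subspace, the rows of $\mathbf Z$ are independent. They have covariance $\mathbf T(\varphi)$ inside the subspace and $\mathbf T(1)$ outside it.

Now let $\mathcal F$ be a uniformly distributed subspace of dimension $a+1$. Let $w$ be a uniform unit vector in $\mathcal F$, and put $\mathcal E=\mathcal F\cap w^\perp$. Given $\mathcal E$, the vector $w$ is uniform on the unit sphere of $\mathcal E^\perp$.

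Let $P_\psi$ be the resulting mixture law of $\mathbf Z$ when its rows have covariance $\mathbf T(\varphi)$ on $\mathcal E$, $\mathbf T(\psi)$ along $w$, and $\mathbf T(1)$ on $\mathcal F^\perp$. Then $P_1$ is a mixture over $\mathcal C(a)$, and $P_\varphi$ is a mixture over $\mathcal C(a+1)$. We connect them through
$$
\varphi_m=\min\{\varphi,\ \varphi(\pi m/n)\},\qquad 0<m\le n,
$$
where $m$ need not be an integer. Lemmas 5 and 6 below compare $P_\varphi$ with $P_{\varphi_m}$, and Lemma 7 compares $P_{\varphi_m}$ with $P_1$.

**Proof of Theorem 2.** (i) Lemma 5, with $m=n$ and $\psi=1$, gives $\mathrm{TV}(P_\varphi,P_1)\le1/10$. The two error probabilities thus sum to at least $9/10$.

(ii) Take $m=a/40$ if $v\le a$, and $m=v$ otherwise. In either case $m\ge a/40$ and $(a+v)/80\le m\le a+v$. By (3), $c':=R(m)\le CR(a+v)$, so we may assume that $c'$ is as small as we need. We first show that
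$$
\mathrm{TV}(P_{\varphi_m},P_1)\le1/10. \tag{8}
$$

If $f(\pi m/n)\le1$, then $\varphi_m=1$ and (8) is trivial. Otherwise $\lambda(m)>1$, by (7). Let $m_1=\sup\{x\le n:\lambda(x)\ge1\}$. For $m\le x\le m_1$,
$$
1\le\lambda(x)\le c'(1+\sqrt{p/x}).
$$
With $c'\le1/2$, this implies $x\lambda(x)^2\le4c'^2p$. In particular, $a\le40m\le160c'^2p\le p/2$. Since $\lambda(x)^2$ is proportional to $x^{-4\delta}$, (7) gives
$$
\begin{aligned}
\int_0^n\{\varphi_m(\pi x/n)-1\}^2dx
&\le m\lambda(m)^2+\int_m^{m_1}\lambda(x)^2dx\\
&=m\lambda(m)^2+\frac{m_1\lambda(m_1)^2-m\lambda(m)^2}{1-4\delta}
\le Cc'^2(p-a).
\end{aligned}
$$
Lemma 7 now yields (8).

If $v\le a$, Lemma 5 and (8) give $\mathrm{TV}(P_\varphi,P_1)\le1/5$, so $e(a)\ge2/5$. If $v>a$, Lemma 6 and (8) show that every estimator $\tilde a$ satisfies
$$
P_1(\tilde a\ne a)+P_\varphi(\tilde a=a)\ge e^{-Cv}\{P_1(\tilde a\ne a)+P_{\varphi_m}(\tilde a=a)\}\ge\tfrac9{10}e^{-Cv}.\qquad\square
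$$

**Proof of Corollary 1.** Since $a_n\le p$, we have $R_n/2\le\rho(a_n)\le R_n$. Also,
$$
\rho(a_n+v)\ge(1+v/a_n)^{-2\delta}\rho(a_n).
$$
Sufficiency follows from Theorem 1, with $v\to\infty$ slowly in case (i) and $v=a_n$ in case (ii). Necessity in (ii) follows from Theorem 2 with $a=a_n-1$ and $v=1$.

In case (i), suppose that $R_n$ is bounded along a subsequence. Then
$$
\rho(v)\le s^2n^{2\delta}p^{-1/2}v^{1/2-2\delta}\le c
$$
along that subsequence, for some fixed $v$. Theorem 2 with $a=0$ keeps the error probability away from zero. $\square$

**Proof of Corollary 2.** We have $R(a+v)\ge\rho(2c_0n)\ge s^2(2c_0)^{-2\delta}/2$. Theorem 1 therefore applies when $c_0$ is small. The last assertion is Theorem 2(i) with $a=p-1$. $\square$

**Proof of Theorem 3.** Take $m=a/40$. By Lemma 5, replacing $\varphi$ by $\varphi_m$ along $w$ changes the joint law of $(\mathcal F,\mathbf Z)$ by at most $1/10$ in total variation. Under the new law, success implies the event
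$$
\mathcal S=\{\|\boldsymbol\Pi_{\hat{\mathcal F}}w\|^2\ge1/2\},
$$
where $\boldsymbol\Pi_{\hat{\mathcal F}}$ is the projector onto $\hat{\mathcal F}$. It suffices to show that $\mathcal S$ has probability at most $2/5$.

Condition on $\mathcal E$ and use representation (10) below. Let $Q$ be the law of $(w,\mathbf Z)$ when $\zeta$ is replaced by zero. By convexity, (7) and $\delta>1/2$, the Kullback–Leibler divergence of the law of $(w,\mathbf Z)$ from $Q$ is at most
$$
\tfrac12\operatorname{tr}\boldsymbol\Gamma\le C\Big\{m\lambda(m)+\int_m^n\lambda(x)\,dx\Big\}\le Ca\lambda(a).
$$

Under $Q$, $w$ is uniform on the unit sphere of $\mathcal E^\perp$ and independent of $\hat{\mathcal F}$. The function $w\mapsto\|\boldsymbol\Pi_{\hat{\mathcal F}}w\|$ is $1$-Lipschitz, with mean at most $\{(a+1)/(p-a)\}^{1/2}\le1/4$. Concentration on the sphere ([19], Chapter 5) gives $Q(\mathcal S)\le2e^{-c_1p}$ for an absolute constant $c_1>0$.

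For any two laws, $P(\mathcal S)\log\{1/Q(\mathcal S)\}\le\mathrm{KL}(P,Q)+\log2$. Hence
$$
P(\mathcal S)\le\frac{Ca\lambda(a)+\log2}{c_1p-\log2}.
$$
The hypotheses give $a\lambda(a)\le cp$ and $p\ge1/c$, so this is at most $2/5$ when $c$ is small. $\square$

## 8. Technical lemmas

We keep the notation of Section 7.3. For $0<x\le n$, let
$$
\boldsymbol\Delta_x=\mathbf T(\varphi)^{-1/2}\,\mathbf T(\varphi\mathbf 1_{\{|\omega|\le\pi x/n\}})\,\mathbf T(\varphi)^{-1/2}.
$$

**Lemma 4.** *We have $\mathbf 0\le\boldsymbol\Delta_x\le\mathbf I$ and $\operatorname{tr}\boldsymbol\Delta_x\le x$.*

**Proof.** The first claim is immediate. Since $\delta\le k$, the weight $W(\omega)=\varphi(\omega)|1-e^{i\omega}|^{2k}$ is nondecreasing in $|\omega|$ on $[-\pi,\pi]$. Hence, for every nonzero $g\in\mathbb R^n$,
$$
\frac{\int_{|\omega|\le\pi x/n}W|\hat g|^2}{\int_{-\pi}^\pi W|\hat g|^2}\le\frac{\int_{|\omega|\le\pi x/n}|\hat g|^2}{\int_{-\pi}^\pi|\hat g|^2}.
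$$
The right side is the Rayleigh quotient of the Toeplitz matrix with symbol $\mathbf 1_{\{|\omega|\le\pi x/n\}}$, whose trace is $x$. By the Courant–Fischer theorem, each eigenvalue of $\boldsymbol\Delta_x$ is at most the corresponding eigenvalue of that matrix. $\square$

**Lemma 5.** *Let $0<m\le\min(n,a/40)$. Suppose that $\psi$ is even, $1\le\psi\le\varphi$, and $\psi=\varphi$ for $\pi m/n<|\omega|\le\pi$. Then, conditionally on $\mathcal F$, $\mathrm{TV}(P_\psi,P_\varphi)\le1/10$.*

**Proof.** Only the component of $\mathbf Z$ in $\mathcal F$ matters. Let $\nu_1,\dots,\nu_n\in(0,1]$ be the eigenvalues of $\mathbf T(\varphi)^{-1/2}\mathbf T(\psi)\mathbf T(\varphi)^{-1/2}$, and put $\beta_j=1-\nu_j$. This matrix is at least $\mathbf I-\boldsymbol\Delta_m$, so Lemma 4 gives
$$
\sum_j\beta_j\le m. \tag{9}
$$
After a linear change of the time coordinates, the $n$ columns are independent. Their laws are $N(0,\mathbf I_{a+1})$ under $P_\varphi$, and $N(0,\mathbf I_{a+1}-\beta_jww')$ under $P_\psi$ given $w$.

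Let $\tilde w$ be an independent copy of $w$, and let $t=w'\tilde w$. For column $j$, the null expectation of the product of the likelihood ratios at $w$ and $\tilde w$ is
$$
\det(\mathbf I-\beta_j^2\,ww'\tilde w\tilde w')^{-1/2}=(1-\beta_j^2t^2)^{-1/2}.
$$
For $\beta\in[0,1]$ we have $1-\beta^2t^2\ge(1-t^2)^{\beta}$. By (9) and Jensen's inequality,
$$
1+\chi^2(P_\psi,P_\varphi)\le\mathbb E(1-t^2)^{-m/2}\le\{\mathbb E(1-t^2)^{-a/4}\}^{2m/a}.
$$

The variable $t^2$ has the $\mathrm{Beta}(1/2,a/2)$ distribution. The last expectation therefore equals $\mathrm B(1/2,a/4)/\mathrm B(1/2,a/2)$. This is at most $2$, because $x\,\mathrm B(1/2,x)=\sqrt\pi\,\Gamma(x+1)/\Gamma(x+1/2)$ is increasing. Thus $\chi^2\le2^{1/20}-1$, and $\mathrm{TV}\le\frac12\sqrt{\chi^2}<1/10$. $\square$

**Lemma 6.** *For $0<m\le n$, we have $P_{\varphi_m}\le e^{(1+2\pi\delta)m}P_\varphi$ as measures.*

**Proof.** Define $\nu_j$ as in the preceding proof, with $\psi=\varphi_m$. Inequality (9) still holds. Given $(\mathcal F,w)$, the two laws differ only along $w$. Since $\mathbf T(\varphi_m)\le\mathbf T(\varphi)$, their density ratio is at most $\prod_j\nu_j^{-1/2}$.

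For $y>0$, let $x_y=\min\{m,\pi me^{-y/(2\delta)}\}$. By (7), $\varphi_m\ge e^{-y}\varphi$ whenever $|\omega|>\pi x_y/n$. Hence
$$
\mathbf T(\varphi)^{-1/2}\mathbf T(\varphi_m)\mathbf T(\varphi)^{-1/2}\ge e^{-y}(\mathbf I-\boldsymbol\Delta_{x_y}).
$$
By Lemma 4, at most $2x_y$ of the $\nu_j$ are smaller than $e^{-y}/2$. Integrating over $y$ gives
$$
\sum_j\{-\log(2\nu_j)\}_+\le\int_0^\infty2x_y\,dy\le4\pi\delta m .
$$
Finally, $-\log\nu\le\{-\log(2\nu)\}_++2(1-\nu)$ on $(0,1]$. Together with (9), this gives $-\sum_j\log\nu_j\le(2+4\pi\delta)m$. $\square$

**Lemma 7.** *If*
$$
(k+1)\int_0^n\{\varphi_m(\pi x/n)-1\}^2dx\le10^{-4}(p-a),
$$
*then $\mathrm{TV}(P_{\varphi_m},P_1)\le1/10$.*

**Proof.** Condition on $\mathcal E$, and put $q=p-a$. The component of $\mathbf Z$ in $\mathcal E$ has the same law in both models and is independent of the rest. Under $P_{\varphi_m}$, the component in $\mathcal E^\perp$ is the $k$th difference of
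$$
\mathbf W+w\zeta',\qquad \zeta\sim N(0,\boldsymbol\Gamma). \tag{10}
$$
Here $\mathbf W$ is a $q\times(n+k)$ standard Gaussian matrix, $\boldsymbol\Gamma$ is the Toeplitz matrix with symbol $\varphi_m-1$, and $\mathbf W$, $w$, $\zeta$ are independent. Under $P_1$ the second term is absent. It suffices to compare the undifferenced matrices.

By Parseval's identity and the hypothesis, $\operatorname{tr}\boldsymbol\Gamma^2\le10^{-4}q$. By Markov's inequality, the event $\mathcal G=\{\zeta'\boldsymbol\Gamma\zeta\le q/100\}$ has probability at least $0.99$. Conditioning $\zeta$ on $\mathcal G$ therefore changes the law of (10) by at most $0.01$ in total variation.

Let $(\tilde w,\tilde\zeta)$ be an independent copy of $(w,\zeta)$. A uniform unit vector in $\mathbb R^q$ satisfies $\mathbb E e^{rw'\tilde w}\le e^{r^2/(2q)}$ for all real $r$. The chi-square divergence of the conditioned law from that of $\mathbf W$ thus satisfies
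$$
\begin{aligned}
1+\chi^2&\le0.99^{-2}\,\mathbb E\big[\mathbf 1_{\mathcal G}(\zeta)\exp\{(w'\tilde w)(\zeta'\tilde\zeta)\}\big]\\
&\le0.99^{-2}\,\mathbb E\big[\mathbf 1_{\mathcal G}(\zeta)\exp\{(\zeta'\tilde\zeta)^2/(2q)\}\big]\\
&=0.99^{-2}\,\mathbb E\big[\mathbf 1_{\mathcal G}(\zeta)(1-\zeta'\boldsymbol\Gamma\zeta/q)^{-1/2}\big]\le0.99^{-5/2}.
\end{aligned}
$$
The total variation distance is at most $0.01+\frac12(0.99^{-5/2}-1)^{1/2}<1/10$. $\square$
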